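# Exact counterflow transition of a lattice polaron in a harmonically confined hard-core Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of a repulsive impurity in a trapped chain of hard-core bosons with a Mott-insulator domain. The results are rigorous in the thermodynamic limit and require neither weak nor strong coupling. We prove that the counterflow phase seen in earlier simulations exists, and that it sets in at $U_c=t\,a\sqrt{a^2+8}$, where $a$ is the rescaled half-width of the Mott domain. At this point the polaron residue jumps from one to zero and the polaron energy has a kink. Above $U_c$, the impurity's profile and the anti-pair correlator follow from the ground state of an inverted harmonic oscillator, with hard walls at the edges of the Mott domain. The square-well law fitted previously is the strong-coupling limit of this solution.

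***Introduction.***— A repulsive impurity in a Mott insulator (MI) can move on top of the bath, or it can expel one boson and bind the resulting hole. In the second case the two species tunnel in opposite directions. This is the elementary process of counterflow superfluidity [1], recently observed in binary MIs [2]. In a harmonic trap the superfluid (SF) wings can absorb the expelled boson, so the two options compete at fixed particle number.

Isaule, Rojo-Francàs, Morales-Molina and Juliá-Díaz [3] found this competition in density matrix renormalization group simulations of up to 40 bosons. Beyond a critical repulsion, the residue collapses and the impurity spreads over the MI domain. They fitted its profile with the $\cos^2$ density of a square well, and an impurity-hole ansatz then gave a cosine anti-pair correlator. The critical repulsion and the width of the well were read off the data.

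Quantum Monte Carlo simulations in two dimensions also show impurity-hole binding, with the SF shell acting as a reservoir [4]; see also Ref. [5]. Analytical results are available at strong coupling [6,7], and for the uniform hard-core chain through the Bethe ansatz [8]. We know of no derivation of the transition or of the profile in the trap.

In this letter, we derive both for a hard-core bath, without a variational ansatz or a local density approximation. We obtain the phase boundary, the width of the well, and a correction to the square-well law that survives in the thermodynamic limit. Complete proofs are in the supplemental material.

***Model.***— We consider the Hamiltonian of Ref. [3] in the limit $U_{bb}\to\infty$,

$$
H=-t\sum_{i,\sigma}\big(a^\dagger_{i,\sigma}a_{i+1,\sigma}+\text{h.c.}\big)+V_{\rm ho}\sum_{i,\sigma}i^2n_{i,\sigma}+U\sum_i n_{i,b}\,n_{i,I}. \tag{1}
$$

It describes $N$ hard-core bosons ($\sigma=b$) and one impurity ($\sigma=I$), with $U\equiv U_{bI}>0$. We set $t=1$, write $\varepsilon=\sqrt{V_{\rm ho}}$, and use the rescaled position $x_i=\varepsilon i$. The thermodynamic limit is $N\to\infty$ at fixed $U$ and fixed characteristic density $\tilde\rho=\varepsilon N$ [9].

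For $\tilde\rho>8/\pi$, the bath has a chemical potential $\mu>2$ and an MI domain $|x|<a$, given by

$$
\tilde\rho=\frac1\pi\int_0^{2\pi}\!\sqrt{\mu+2\cos q}\;dq,\qquad a=\sqrt{\mu-2}. \tag{2}
$$

We take any such $\tilde\rho$. The lattice is finite and symmetric about $i=0$, and it extends beyond the cloud: its last site satisfies $\varepsilon i_{\max}\to x_{\max}$, with $\sqrt{\mu+2}<x_{\max}<\infty$. By the Perron–Frobenius theorem, the ground state $\Psi$ is unique, positive and reflection symmetric. Its energy is $E=E(U)$. The ground-state energy of $n$ bosons without the impurity is $E_n$.

***Phase diagram and density profiles.***— Define

$$
U_c=a\sqrt{a^2+8},\qquad \kappa=\sqrt{U^2+16},\qquad \gamma=\frac{16\,(U^2+20)}{U^4}. \tag{3}
$$

The condition $U>U_c$ is equivalent to $\kappa>\mu+2$. Let $\lambda$ be the lowest eigenvalue, and $\varphi\ge0$ the normalized eigenfunction, of

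$$
-\varphi''-\gamma x^2\varphi=\lambda\varphi\quad(|x|<a),\qquad \varphi(\pm a)=0. \tag{4}
$$

We set $\varphi=0$ for $|x|>a$.

**Theorem 1.** *For $U<U_c$, the ground state differs from the non-interacting one by $O(e^{-cN})$ in norm, for some $c>0$. For $U>U_c$,*

$$
n_I(i)=\varepsilon\,\varphi(x_i)^2+o(\varepsilon),\qquad n_b(i)=1-\varepsilon\,\varphi(x_i)^2+o(\varepsilon). \tag{5}
$$

*The first relation is uniform on the whole lattice, and the second on compact subsets of $(-a,a)$.*

Thus $n_b+n_I=1$ to an accuracy finer than the impurity's own density. The well is exactly the MI domain, so its width is $2a$ for every $U>U_c$.

As $U\to\infty$ we have $\gamma\to0$, and $\varphi^2$ tends to $a^{-1}\cos^2(\pi x/2a)$. This is the law proposed in Ref. [3]. At finite $U$ the profile is different. The dimensionless strength of the inverted oscillator is $\gamma a^4$, and at the transition it equals $16(\kappa^2+4)/(\kappa+4)^2$. This lies between 5 and 16 for every density, whereas the kinetic energy of the square well is $\pi^2/4$ in the same units.

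***Counterflow phase.***— Consider the anti-pair correlator $\mathcal C_{\rm AP}(i,j)=\langle a_{i,b}a^\dagger_{i,I}a^\dagger_{j,b}a_{j,I}\rangle$ for $i\ne j$.

**Theorem 2.** *For $U<U_c$, $\mathcal C_{\rm AP}=O(e^{-cN})$. For $U>U_c$, uniformly in $i\neq j$,*

$$
\mathcal C_{\rm AP}(i,j)=\varepsilon\,\frac{U}{\kappa}\,\varphi(x_i)\varphi(x_j)+o(\varepsilon). \tag{6}
$$

Anti-pair coherence therefore extends across the whole MI domain. The prefactor $U/\kappa$ is the probability that the impurity sits on its hole. The ansatz of Ref. [3] sets it to one.

The bulk terms in Eq. (4) have a simple origin. The impurity and a hole form the usual lattice bound pair [10], with energy $U-\kappa$. The trap acts on them with opposite signs, so it drops out at leading order. Its gradient polarizes the pair, and the resulting Stark shift is the term $-\gamma x^2$. Both this shift and the kinetic energy are of order $N^{-2}$.

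The walls are the difficult part. The wings are gapless, and even a weak attraction to their holes could pull the pair out of the MI domain. Moreover, equal tunneling is the borderline case for binding a second hole [11].

We resolve this with an exact force balance, modeled on the nonlocal conserved charges of the uniform Hubbard chain [12]. It equates the inward force on the pair in one wing to the pair's pressure inside the MI domain. The force is a sum of nonnegative terms up to controlled errors, and the pressure can be bounded independently. This forces the pair's amplitude to vanish at $x=\pm a$.

***Polaron properties.***— The residue is $Z=|\langle\Psi(U=0)|\Psi(U)\rangle|^2$, and the polaron energy is $E_p=E(U)-E(0)$.

**Theorem 3.** *For $U<U_c$, both $1-Z$ and $U-E_p$ are $O(e^{-cN})$. For $U>U_c$, $Z=O(e^{-cN})$ and*

$$
E=E_{N+1}+U-\kappa+\frac{2\lambda}{\kappa}\,\varepsilon^2+o(\varepsilon^2). \tag{7}
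$$

*In particular, $E_p\to\mu+2+U-\kappa$.*

The orthogonality suggested in Ref. [3] is therefore exponential in $N$. The transition is of first order, since the slope of the limiting $E_p$ drops from $1$ to $1-U_c/(\mu+2)$.

At $\tilde\rho=3.58$, the density used in Ref. [3], Eqs. (2) and (3) give $U_c\approx3.6\,t$ and $2a\approx2.3$. That work reports about $4.25\,t$ and $3$, but for $U_{bb}=10\,t$ and $N=40$, so exact agreement is not expected.

***Conclusions.***— We have proved that a trapped hard-core bath with an MI domain has a sharp counterflow transition, and we have determined the ground state on both sides of it. By the Jordan–Wigner transformation, Theorems 1 and 3 also hold for a trapped Fermi–Hubbard chain with one flipped spin. The proof uses the free-fermion structure of the bath and equal tunneling for the two species. It does not cover finite $U_{bb}$, or the critical window around $U_c$.

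---

# Supplemental Material

Positive constants $c,C,\alpha$ are independent of $N$ and may change from line to line. *Negligible* means $O(e^{-c/\varepsilon})$ in norm. An *interior* interval is a fixed interval $|x|\le a'$ with $a'<a$. All vectors are real.

We write $b_i=a_{i,b}$, $n_i=n_{i,b}$, and $H_0$ for the bath Hamiltonian. The amplitude for the impurity at $i$ and the bath on the set $Y$ is $\Psi(i;Y)$, and $\Psi(i)$ is the corresponding bath vector. A *hole* is a site not occupied by the bath. We define $z\in(0,1)$ by

$$
U=2(z^{-1}-z),\qquad\text{so that}\qquad \kappa=2(z^{-1}+z),\quad \kappa-U=4z .
$$

We assume $U>U_c$ until the last section.

## Bath without the impurity

$H_0$ describes free fermions in the levels $\nu_1<\nu_2<\dots$ of the one-body Hamiltonian $h$. An eigenfunction satisfies $|\nu-x_i^2|\,|\psi(i)|\le|\psi(i-1)|+|\psi(i+1)|$. By iteration, it is negligible at any fixed rescaled distance inside a region where $|\nu-x^2|\ge2+\delta$, with $\delta>0$ fixed. In particular, the lattice boundary shifts the levels below $\mu+\delta$ negligibly if $\delta$ is small.

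On the infinite chain, $h$ is the Mathieu operator $-\varepsilon^2\partial_q^2-2\cos q$ on the circle [13]. We use two standard facts about it [14]:

- At the bottom of the spectrum, $\nu_1=-2+O(\varepsilon)$ and $\nu_2-\nu_1\ge c\varepsilon$.
- On compact subsets of $\nu>2$, the levels $\nu_{2m}$ and $\nu_{2m+1}$ have opposite parity, and both obey $\int_0^{2\pi}\sqrt{\nu+2\cos q}\,dq=2\pi m\varepsilon+O(\varepsilon^2)$.

For $n=N$ or $N+1$, these facts have the following consequences.

**(B1)** We have $\nu_n\to\mu$. Besides the ground state $\Phi_n$, there is at most one $n$-particle state within $O(\varepsilon^2)$ of $E_n$, and it is odd under reflection. All other states lie above $E_n+c\varepsilon$. For $n=N+1$, let $\Pi$ project onto the one or two low states.

**(B2)** Let $\mathcal N$ count the holes in an interior interval, and let $\hat N$ be the bath number operator. On the whole Fock space,

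$$
\mathcal N\le C\,Q_n+\text{negligible},\qquad Q_n=H_0-E_n-\nu_n(\hat N-n).
$$

Indeed, for small $\delta$ the levels above $\mu-\delta$ are negligible on the interval, and each empty level below $\mu-\delta$ contributes at least $\delta/2$ to $Q_n$. For the same reason, $\mathcal N\Phi$ is negligible when $\Phi$ is a low state.

**(B3)** If $x_i\to x$ with $a<|x|<x_{\max}$, then $\Pi(1-n_i)\Pi\ge c(x)\Pi$ for large $N$, with $c(x)>0$. Indeed, the hole probability in a low state is at least the spectral weight of $h$ at site $i$ above $\mu+\delta$. Seen from that site, $h$ converges strongly to a uniform chain with band $[x^2-2,x^2+2]$, which extends above $\mu$.

## Impurity-hole model

For an impurity at $i$ and a hole at $j$, put $k=i-j$, $r=|k|$ and $x=\varepsilon(i+j)/2$. On $\mathbb Z^2$, define

$$
H_2=H_2^0+\Delta,\qquad \Delta=\varepsilon^2(i^2-j^2)=2\varepsilon xk,
$$

where $H_2^0$ is the hopping of both coordinates plus $U(1-\delta_{ij})$. Then $(H_2^0+4z)z^r=0$.

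Let $\Phi$ be a low $(N+1)$-particle eigenstate with energy $E_\Phi$. For a polynomially bounded $\psi$ with both coordinates supported in an interior interval, define $\Theta[\psi](i)=\sum_j\psi(i,j)\,b_j\Phi$. We have

$$
[H_0,b_j]=(1-2n_j)(b_{j+1}+b_{j-1})-x_j^2b_j .
$$

Hence, by (B2) and up to negligible terms,

$$
H\,\Theta[\psi]=\Theta[(H_2+E_\Phi)\psi],\qquad\|\Theta[\psi]\|=\|\psi\|. \tag{S1}
$$

Let $p$ be the odd function with $p(k)=k^2/(2U)+\kappa k/(2U^2)$ for $k\ge0$. Substitution gives $(H_2^0+4z)(pz^r)=kz^r$. For $\chi\in C_c^\infty(-a,a)$, set

$$
\psi_\chi=z^r\,[1-2\varepsilon x\,p(k)]\,\chi(x),
$$

truncated at $r=\delta/\varepsilon$ at negligible cost. Each hop changes $k$ by $\pm1$ and $x$ by $\pm\varepsilon/2$. The terms of order $\varepsilon$ cancel, and

$$
(H_2+4z)\psi_\chi=-\varepsilon^2\Big[\tfrac14\big(z^{|k+1|}+z^{|k-1|}\big)\chi''+4x^2k\,p(k)\,z^r\chi\Big]+O(\varepsilon^3e^{-\alpha r}). \tag{S2}
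$$

Summing geometric series gives

$$
\sum_kz^{2r}=\frac\kappa U,\qquad \sum_kz^r\big(z^{|k+1|}+z^{|k-1|}\big)=\frac8U,\qquad\sum_kk\,p(k)z^{2r}=\frac{8(U^2+20)}{U^5}.
$$

The component of (S2) along $z^r$ is therefore $\varepsilon^2\mathcal L\chi$, where $\mathcal L=(2/\kappa)(-\partial_x^2-\gamma x^2)$. Using $\Theta[\psi_\chi]$ as a trial state and optimizing over $\chi$, we find

$$
E\le E_{N+1}-4z+(2\lambda/\kappa)\,\varepsilon^2+o(\varepsilon^2). \tag{S3}
$$

We fix $C_0$ such that $\Omega:=H_0-E-4z+C_0\varepsilon^2\ge H_0-E_{N+1}\ge0$ on the $(N+1)$-particle space.

## Absence of a second hole in the Mott domain

**Lemma 1.** *Consider the impurity and $n\ge1$ hard-core holes on $\mathbb Z$, with unit tunneling, no trap, and energy $-U$ when the impurity sits on a hole. The Hamiltonian is bounded below by $-\kappa-2(n-1)$.*

*Proof.* By Barta's inequality, it suffices to find a positive function $\Lambda$ such that the sum of $\Lambda$ over all hops, plus $U\Lambda$ when the impurity is on a hole, is at most $[\kappa+2(n-1)]\Lambda$.

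For a finite set $S$, let $\mathsf w(S)$ be the product of $1-z^\ell$ over the gaps $\ell$ between consecutive elements. Let $S$ now be the set of holes.

- If $i\in S$, put $\Lambda=\mathsf w(S)$.
- If $i\notin S$, let $\Lambda$ be a sum over the nearest hole $j$ on each side of $i$, when there is one. The term for $j$ is $\mathsf w(S\cup\{i\})$, with the factor of the gap between $i$ and $j$ replaced by $z^{|i-j|}$.

Each term vanishes when any other gap closes, and reduces to $\mathsf w$ when $i=j$. We may therefore sum over hops term by term and ignore the hard-core constraint. Put $\beta=z+z^{-1}-2$ and $\theta_\ell=z^\ell/(1-z^\ell)$, with $z^\ell=0$ for an absent gap.

Suppose $i\notin S$. The two hops of a hole other than $j$, with adjacent gaps $\ell,\ell'$, multiply the term by at most $2-\beta(\theta_\ell+\theta_{\ell'})$. The two hops of $i$ or of $j$, with outer gap $\ell$, multiply it by $z+z^{-1}+\beta\theta_\ell$. Each excess $\beta\theta_\ell$ is cancelled by the hole at the other end of that gap, which gives the bound.

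Suppose $i\in S$. Let $u=z^\ell$ and $v=z^{\ell'}$ refer to the gaps on its left and right, and write $\mathsf w=\mathsf w'(1-u)(1-v)$. The hops of the other holes give at most $2(n-1)\mathsf w-\beta\mathsf w'(u+v-2uv)$. The rightward hops of the impurity and of its hole give, respectively,

$$
\mathsf w'(1-u)\big[z-v+(1-z)v/z\big]\qquad\text{and}\qquad \mathsf w'(1-v/z)\big[z(1-u)+(1-z)u\big].
$$

Together with their mirror images, these sum to $4z\mathsf w+\beta\mathsf w'(u+v-4uv)$. Since $U+4z=\kappa$, the bound follows. ∎

We also use an Agmon estimate [15].

**(A)** Let $\varrho\ge0$ be a function of the configuration. Suppose it changes by at most one per hop, and only under a bounded number of hops from each configuration. If $H-E\ge c$ on states supported in $\{\varrho>0\}$, then $\|e^{\alpha\varrho}\Psi\|\le C$ for small $\alpha$.

To see this, put $u=e^{\alpha\varrho}-1$ and let primes denote values after a hop. Then

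$$
c\|u\Psi\|^2\le\langle u\Psi,(H-E)u\Psi\rangle=\sum_{\rm hops}\Psi\Psi'(u-u')^2\le C\alpha^2\|e^{\alpha\varrho}\Psi\|^2 .
$$

**Lemma 2.** *The part of $\Psi$ with the impurity and at least two holes in a given interior interval is negligible.*

*Proof.* Take $a'<a''<a$, and let $\mathcal N$ count the holes in $|x|\le a''$. We claim that, on states with the impurity in $|x|\le a'$,

$$
H-E\ge c\,(\mathcal N-1)-o(1). \tag{S4}
$$

Localizing the impurity in windows of $\varepsilon^{-1/2}$ sites costs $O(\varepsilon)$, so we fix one window. We treat the holes as fermions and put $\zeta_j=\nu_{N+1}-2-x_j^2$, which is at least $c$ on the interval. Up to a constant, $Q_{N+1}$ is the second quantization of the one-hole operator (hopping) $+\,2+\zeta_j$. With the impurity at $i$,

$$
H-E_{N+1}=Q_{N+1}+(\text{impurity hopping})-2-\zeta_i+U-U(1-n_i).
$$

Choose $\chi_1^2+\chi_2^2=1$ with gradients $O(\sqrt\varepsilon)$, where $\chi_1=1$ on the window and $\chi_1=0$ outside a window three times as long. The second quantization of $\psi\mapsto\chi_1\psi\oplus\chi_2\psi$ is an isometry into an inner and an outer copy of Fock space [16]. It splits $\mathcal N$ exactly, and it splits $Q_{N+1}$ with an error of at most $C\varepsilon\mathcal N$. The impurity interacts only with the inner copy.

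By (B2), the outer copy contributes at least $c\mathcal N_{\rm out}-o(1)$. In the inner copy, $\zeta$ is constant up to $O(\sqrt\varepsilon)$. If it contains $n\ge1$ holes, Lemma 1 bounds the remaining terms below by $-4z+(n-1)\zeta_i-n\,o(1)$. If $n=0$, the bound is $U-4-\zeta_i$, which exceeds $-4z$ because $\kappa>\mu+2$. With (S3), this proves (S4).

Now measure depth as the lattice distance to the exterior of $|x|\le a'$. Apply (A), with $\varrho$ the minimum of the impurity's depth and the second largest depth of a hole. Since $a'<a$ is arbitrary, the lemma follows. ∎

## Pair amplitude

### Definition

We first assign to the impurity a partner hole, which is meaningful in the wings as well. Let $L$ be the compression of $H-E$ to configurations where the impurity shares its site with a boson. By (S3),

$$
L\ge E(0)+U-E\ge\kappa-\mu-2-o(1)>0 .
$$

The off-diagonal entries of $L$ are nonpositive, so $L^{-1}$ has nonnegative entries. On these configurations the Schrödinger equation reads $L\Psi=S_++S_-$, where

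$$
S_\pm(i;Y)=\Psi(i\pm1;Y)+\Psi\big(i;(Y\setminus i)\cup\{i\pm1\}\big)
$$

if $i\pm1$ is a hole, and $S_\pm=0$ otherwise. Thus $\Psi=F_++F_-$ there, with $F_\pm=L^{-1}S_\pm\ge0$. Since $L$ conserves the number of holes on each side of the impurity, $F_\pm$ vanishes when there is no hole on the corresponding side.

Let $\mathcal D$ be the set of triples $(i,j,X)$ in which $X$ is a set of $N+1$ sites containing $i$, $j$ and all sites between them. On $\mathcal D$, define

$$
F(i,i;X)=\Psi(i;X\setminus i),\qquad F(i,j;X)=F_\pm(i;X\setminus j)\quad\text{for }\pm(j-i)>0,
$$

and set $F=0$ elsewhere. Each $F(i,j)$ is an $(N+1)$-particle vector. We have $\Psi(i)=\sum_jb_jF(i,j)$ and $\frac12\le\|F\|^2\le1$.

For a bond $(i,i+1)$, introduce the following vectors, indexed by the sets $X$ containing $i$ and $i+1$:

$$
\begin{aligned}
A&=F(i,i;X), &B&=\Psi\big(i;X\setminus\{i+1\}\big)=F(i,i+1;X)+\Gamma,\\
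A'&=F(i+1,i+1;X),\quad &B'&=\Psi(i+1;X\setminus i)=F(i+1,i;X)+\Gamma'.
\end{aligned}
$$

Here $\Gamma=F_-(i;X\setminus\{i+1\})$ and $\Gamma'=F_+(i+1;X\setminus i)$. Also let $T_i=\sum_{Y\not\ni i,i+1}\Psi(i;Y)\Psi(i+1;Y)$.

In the variables $(i,j,X)$, a hop of the partner changes only $j$, and a hop of any other hole changes only $X$. The equations $LF_\pm=S_\pm$ therefore become

$$
(H_2+H_0-E)F=0\qquad\text{on }\mathcal D,\ i\ne j. \tag{S5}
$$

For $i=j$, the Schrödinger equation contains in addition the amplitudes $\Gamma,\Gamma'$ and the hops of the impurity onto a neighboring hole. Pairing it with $F(i,i)$ and summing over $i$ gives

$$
\langle F,(H_2+H_0-E)F\rangle=\mathcal R:=\sum_i\mathcal R_i,\qquad \mathcal R_i=2T_i+\langle A+A',\Gamma+\Gamma'\rangle. \tag{S6}
$$

### First estimates

Write $F=G+F_a$, with $G$ symmetric and $F_a$ antisymmetric under $i\leftrightarrow j$. Let $\bar L$ be the compression of $H_2^0+H_0-E$ to the part $j>i$ of $\mathcal D$. Then $\bar L\ge\kappa-4-o(1)>0$, and (S5) gives

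$$
\bar LG+\Delta F_a=(A+A')\,\delta_{r,1},\qquad \bar LF_a+\Delta G=0. \tag{S7}
$$

Conjugation by $e^{\alpha r}$ changes $L$ and $\bar L$ by $O(\alpha)$ in norm, because at most four hops alter $r$. The sources $S_\pm$ are bounded and supported at $r=1$, and $|\Delta|\le C\varepsilon r$. The Combes–Thomas argument [15] then yields

$$
\|e^{\alpha r}F\|\le C,\qquad\|e^{\alpha r}F_a\|\le C\varepsilon. \tag{S8}
$$

Since $F$ is bounded pointwise by $\Psi$, Lemma 2 and (S8) imply the following.

**(N)** For $a'<a''<a$, the part of $F$ with $|x_i|\le a'$ is negligible if $|x_j|>a''$, or if $X$ has a hole in $|x|\le a''$. In particular, $T_i$, $\Gamma$, $\Gamma'$ and $\mathcal R_i$ are negligible on interior bonds.

For $j\ge i$, we measure the deviation from a bound pair at rest by

$$
e(i,j)=G(i-1,j)-zG(i,j),\qquad e'(i,j)=G(i,j+1)-zG(i,j).
$$

For a smooth weight $w(x)$, define the following sums over all $(i,j)$ with $j-i=r$:

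$$
\begin{aligned}
m_r[w]&=\sum w\,\|G\|^2, & \omega_r[w]&=\sum w\,\langle G,\Omega G\rangle,\\
I_r[w]&=\sum w\,\langle G,e+e'\rangle,\quad & D_r[w]&=z^{-1}\sum w\,\big(\|e\|^2+\|e'\|^2\big).
\end{aligned}
$$

Finally, put

$$
\mathcal G=\sum_{r\ge0}(D_r+\omega_r)[1],\qquad\eta=\varepsilon^2+\varepsilon\sqrt{\mathcal G}.
$$

Our goal is to show that $\mathcal G=O(\varepsilon^2)$.

Expanding the squares gives $\langle G,(H_2^0+4z)G\rangle=2\sum_rD_r[1]$. Pair the symmetric part of the equation for $F$ with $G$. The trap enters only through $\langle G,\Delta F_a\rangle=O(\varepsilon^2)$, so

$$
\mathcal G\le\mathcal R+C\varepsilon^2. \tag{S9}
$$

Next pair it with $\chi(x)^2G$, where $\chi\in C_c^\infty(-a,a)$ equals one on $|x|\le7a/8$. Moving one factor of $\chi$ through the hopping costs $O(\varepsilon^2)$, and the terms $\mathcal R_i$ are negligible by (N). Hence

$$
\text{the part of }\mathcal G\text{ with }|x|\le3a/4\text{ is }O(\varepsilon^2). \tag{S10}
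$$

### Sum rules

For any fixed smooth weight, up to errors $O(\eta e^{-\alpha r})$,

$$
2m_{r+1}=2z^2m_r+z(2I_r+D_r)\quad(r\ge0), \tag{S11}
$$

$$
I_{r-1}+D_{r-1}-I_r+\omega_r=0\quad(r\ge1). \tag{S12}
$$

To obtain (S11), square $G(i-1,j)=zG+e$ and $G(i,j+1)=zG+e'$. Each point at distance $r+1$ is reached twice, from centers $x\pm\varepsilon/2$, so shifting the weight costs only $O(\varepsilon^2)$.

To obtain (S12), pair the symmetric part of (S5) with $wG(i,j)$ and use

$$
(H_2^0+4z)G(i,j)=z^{-1}\big[e(i+1,j)+e'(i,j-1)\big]-e(i,j)-e'(i,j).
$$

Here the shift of the weight multiplies a product of $G$ with $e$ or $e'$, and so costs $O(\varepsilon\sqrt{\mathcal G})$. The terms $\Delta F_a$ and $C_0\varepsilon^2G$ cost $O(\varepsilon^2)$. All these errors decay in $r$ by (S8).

Multiplying (S11) by $(r+1)/z$ and summing gives

$$
\sum_r(Ur-2z)\,m_r=\sum_r(r+1)(2I_r+D_r)+O(\eta).
$$

Multiplying (S12) by $r^2$ and summing gives

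$$
-\sum_r(2r+1)I_r=\sum_r\big[(r+1)^2D_r+r^2\omega_r\big]+O(\eta).
$$

Combining the two, we obtain

$$
\sum_{r\ge0}\big(2zm_r+I_r-Urm_r\big)=\sum_{r\ge1}\big[r(r+1)D_r+r^2\omega_r\big]+O(\eta). \tag{S13}
$$

Similarly, multiplying (S12) by $r-1$ gives

$$
-\sum_{r\ge1}I_r=\sum_{r\ge1}\big[rD_r+(r-1)\omega_r\big]+O(\eta). \tag{S14}
$$

## Force balance

### An exact identity

The Schrödinger equation is

$$
(H_0+x_i^2+Un_i-E)\Psi(i)=\Psi(i+1)+\Psi(i-1).
$$

Pair the equation at $i+1$ with $\Psi(i)$, pair the one at $i$ with $\Psi(i+1)$, and subtract. With $\pi_i=\|\Psi(i)\|^2-\langle\Psi(i-1),\Psi(i+1)\rangle$, the result is

$$
\varepsilon^2(2i+1)\langle\Psi(i),\Psi(i+1)\rangle+U\big(\langle A,B'\rangle-\langle A',B\rangle\big)=\pi_i-\pi_{i+1}. \tag{S15}
$$

Let $c_i^\dagger$ create the Jordan–Wigner fermions, and put

$$
u_i=c_i^\dagger\Psi(i),\qquad J_i=c_i^\dagger\Psi(i+1)-c_{i+1}^\dagger\Psi(i).
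$$

Because $c_i^\dagger n_i=0$ and both species feel the same trap, $(H_0-E)u_i=J_i-J_{i-1}$. On $N+1$ particles, $H_0-E\ge4z-C_0\varepsilon^2>0$. We can thus define $s_i=-\langle J_{i-1},(H_0-E)^{-1}J_i\rangle$, and then

$$
\langle u_i+u_{i+1},J_i\rangle=s_i-s_{i+1}.
$$

The left side equals $\langle A-A',B+B'\rangle$. Indeed, the sets $X$ containing both sites give this expression, while those containing only one of them give $T_i-T_i=0$. Moreover,

$$
2\langle A,B'\rangle-2\langle A',B\rangle=\langle A-A',B+B'\rangle-\langle A+A',B-B'\rangle .
$$

Equation (S15) therefore becomes

$$
\varepsilon^2(2i+1)\langle\Psi(i),\Psi(i+1)\rangle-\frac U2\langle A+A',B-B'\rangle=P_i-P_{i+1},\qquad P_i=\pi_i-\frac U2s_i. \tag{S16}
$$

Choose a smooth nondecreasing function $g$, with $g=0$ for $x\le a/4$ and $g=1$ for $x\ge a/2$. Put $W(x)=2xg(x)$, and let $g_i,W_i$ be the values at $\varepsilon(i+\frac12)$. Multiply (S16) by $g_i/\varepsilon$ and sum over bonds. The boundary term has a sign, since $P_{i_{\max}}=\|\Psi(i_{\max})\|^2\ge0$. We obtain

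$$
\sum_iW_i\langle\Psi(i),\Psi(i+1)\rangle-\frac U{2\varepsilon}\sum_ig_i\langle A+A',B-B'\rangle\le\sum_ig'(x_i)P_i+C\varepsilon^2. \tag{S17}
$$

We estimate the three sums in turn.

### First sum

Split the overlap according to the occupations of sites $i$ and $i+1$. When both are occupied, drop the nonnegative products $F_+F_-$. This gives

$$
\langle\Psi(i),\Psi(i+1)\rangle\ge K_i+\sum_j\langle F(i,j),F(i+1,j)\rangle,\qquad K_i=T_i+\langle A,\Gamma'\rangle+\langle A',\Gamma\rangle\ge0 .
$$

Insert $F=G+F_a$. The terms quadratic in $F_a$ are $O(\varepsilon^2)$. In the mixed terms we may replace $W_i$ by $W(x)$, and $G(i\pm1,j)$ by the appropriate multiple of $G(i,j)$, at a cost $O(\eta)$. What remains is $(z+z^{-1})\sum W\langle F_a,G\rangle$, which vanishes by antisymmetry.

By symmetry, the terms quadratic in $G$ form a sum over $j\ge i$ of

$$
W\big(x-\tfrac{\varepsilon(r+1)}2\big)\langle G,zG+e\rangle+W\big(x+\tfrac{\varepsilon(r+1)}2\big)\langle G,zG+e'\rangle .
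$$

The first-order shifts of $W$ cancel in the $\|G\|^2$ terms and cost $O(\eta)$ in the others. Therefore

$$
\sum_iW_i\langle\Psi(i),\Psi(i+1)\rangle\ge\sum_iW_iK_i+\sum_r(2zm_r+I_r)[W]-C\eta. \tag{S18}
$$

### Second sum

We have $B-B'=2F_a(i,i+1)+\Gamma-\Gamma'$. Regard $g_i$ as a function of the impurity's position. Since $LF_\pm=S_\pm$, the contribution of $\Gamma-\Gamma'$ is

$$
\langle g_iF_-,S_+\rangle-\langle g_{i-1}F_+,S_-\rangle=\langle F_-,[g_i,L]F_+\rangle+\langle(g_i-g_{i-1})F_+,S_-\rangle .
$$

Both terms have the impurity in an interior interval and involve one hole on each side of it. They are negligible by (N).

For the remaining part, we use (S7), with $g=g(x)$ and inner products over $j>i$:

$$
\sum_ig_i\langle A+A',F_a(i,i+1)\rangle=\langle gF_a,\bar LG+\Delta F_a\rangle=-\langle G,g\Delta G\rangle+\langle F_a,[g,\bar L]G\rangle+O(\varepsilon^3).
$$

To first order in $\varepsilon$, the commutator involves only the differences $G(i,j+1)-G(i-1,j)$ and, for $r\ge2$, $G(i+1,j)-G(i,j-1)$. Both are linear combinations of $e$ and $e'$. Hence $\|[g,\bar L]G\|\le C\eta$. Since $-g\Delta=\varepsilon rW$, we find

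$$
\frac U{2\varepsilon}\sum_ig_i\langle A+A',B-B'\rangle=U\sum_rr\,m_r[W]+O(\eta). \tag{S19}
$$

### Third sum

On the support of $g'$, property (N) gives, up to negligible terms,

$$
\pi_i=\sum_j\big[\|F(i,j)\|^2-\langle F(i-1,j),F(i+1,j)\rangle\big].
$$

The terms containing $F_a$ are again $O(\eta)$. As before, the mixed ones reduce to $\langle F_a,G\rangle$ times a coefficient symmetric in $i,j$.

For $r\ge1$, the two neighbors of $G$ along one coordinate are $zG+e_{\rm out}$ and $(G-e_{\rm in})/z$, where $e_{\rm out}$ and $e_{\rm in}$ are the deviations on the two bonds. The bracket for $G$ then equals

$$
\langle G,e_{\rm in}\rangle-z^{-1}\langle G,e_{\rm out}\rangle+z^{-1}\langle e_{\rm in},e_{\rm out}\rangle .
$$

For $r=0$, it equals $(1-z^2)\|G\|^2-z\langle G,e+e'\rangle-\langle e,e'\rangle$. All terms quadratic in the deviations sum to $O(\varepsilon^2)$, by (S10) and (S8). So distance $r\ge1$ contributes $zI_{r-1}-I_r/z$, and distance zero contributes $(1-z^2)m_0-zI_0$. In total,

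$$
\sum_ig'(x_i)\,\pi_i=(1-z^2)\,m_0[g']-\frac U2\sum_{r\ge1}I_r[g']+O(\eta).
$$

For $s_i$, the polarization identity gives

$$
4s_i=\langle u_i,(H_0-E)u_i\rangle-\big\langle J_i+J_{i-1},(H_0-E)^{-1}(J_i+J_{i-1})\big\rangle .
$$

By (N), only sets $X$ containing $i-1,i,i+1$ matter. On them, $J_i$ and $J_{i-1}$ carry opposite Jordan–Wigner signs. Their sum is thus $\pm2\,[e'(i,i)-e(i,i)]$, up to negligible terms. Using $\|u_i\|=\|G(i,i)\|$, (S10) and $Uz/2=1-z^2$, we get

$$
\frac U2\sum_ig'(x_i)\,s_i\ge(1-z^2)\,m_0[g']-C\varepsilon^2 .
$$

The terms in $m_0$ cancel, and (S14) yields

$$
\sum_ig'(x_i)P_i\le\frac U2\sum_{r\ge1}r\,(D_r+\omega_r)[g']+C\eta. \tag{S20}
$$

### Closing the estimate

Insert (S18)–(S20) into (S17) and use (S13):

$$
\sum_iW_iK_i+\sum_rr^2(D_r+\omega_r)[W]\le\frac U2\sum_rr\,(D_r+\omega_r)[g']+C\eta .
$$

Since $g\ge0$ has a bounded second derivative, $g'^2\le Cg$. Hence $\frac U2rg'\le\frac12r^2W+C$ on the support of $g'$. Applying (S10) to the constant term, we arrive at

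$$
\sum_iW_iK_i+\tfrac12\sum_rr^2(D_r+\omega_r)[W]\le C\eta. \tag{S21}
$$

It remains to bound $\mathcal R$. By (N) and reflection symmetry, only bonds with $x_i\ge3a/4$ need to be considered, and there $W\ge c$. From the definitions,

$$
\mathcal R_i=2K_i+\langle A-A',\Gamma-\Gamma'\rangle .
$$

The three ingredients are bounded as follows.

- By (S21), $\sum_i K_i\le C\eta$.
- We have $z[F(i,i)-F(i+1,i+1)]=e(i+1,i+1)-e'(i,i)$, so $\sum_i\|A-A'\|^2\le C\mathcal G$.
- Each entry of $\Gamma$ or $\Gamma'$ is an entry of $F$ with $r\ge1$ and with a hole next to the impurity, on the side opposite to its partner. Moving the impurity onto that hole leaves $\mathcal D$, so the corresponding deviation equals $-zG$. With (S8) and (S21), this gives $\sum_i(\|\Gamma\|^2+\|\Gamma'\|^2)\le C\sum_{r\ge1}D_r[W]+C\varepsilon^2\le C\eta$.

Equation (S9) now implies $\mathcal G\le C\eta+C\sqrt{\mathcal G\eta}$. Therefore $\mathcal G\le C\eta=C\varepsilon^2+C\varepsilon\sqrt{\mathcal G}$, and

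$$
\mathcal G\le C\varepsilon^2. \tag{S22}
$$

## Thermodynamic limit in the counterflow phase

Summing the deviations along $j$, and using Young's convolution inequality with (S8) and (S22), gives

$$
\sum_{i,j}\big\|F(i,j)-z^{r}F(i,i)\big\|^2\le C\varepsilon^2. \tag{S23}
$$

The $\Omega$ part of (S22), together with (S3), also gives $E=E_{N+1}-4z+O(\varepsilon^2)$.

*Compactness.* Let $f_\varepsilon(x)$ be the linear interpolation of $\varepsilon^{-1/2}F(i,i)$. By (S22), it is bounded in $H^1$ as a vector-valued function, and hence is bounded and equicontinuous. By (B1), $\Omega\ge c\varepsilon(1-\Pi)$, so $\int\|(1-\Pi)f_\varepsilon\|^2\le C\varepsilon$. Thus $(1-\Pi)f_\varepsilon\to0$ uniformly. Along a subsequence, the one or two components $\langle\Phi,f_\varepsilon\rangle$ along the low states converge uniformly to $H^1$ functions $f_\Phi$.

*Walls.* By construction, $(1-n_i)F(i,i)=0$. With (B3), this gives $\|\Pi f_\varepsilon\|\le C(x)\|(1-\Pi)f_\varepsilon\|$ in the wings. Hence $f_\Phi=0$ for $|x|>a$, and $f_\Phi\in H_0^1(-a,a)$.

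*Normalization.* We have $n_I(i)\le2\sum_j\|F(i,j)\|^2$ everywhere. In interior intervals, (N) gives $n_I(i)=\sum_j\|F(i,j)\|^2$ up to negligible terms. Since each $f_\Phi$ is continuous and vanishes for $|x|\ge a$, (S23) yields, uniformly on the lattice,

$$
n_I(i)/\varepsilon=(\kappa/U)\sum_\Phi f_\Phi(x_i)^2+o(1). \tag{S24}
$$

In particular, $(\kappa/U)\sum_\Phi\int f_\Phi^2=1$.

*Equation.* Pair $(H-E)\Psi=0$ with $\Theta[\psi_\chi]$. By (S1), (B2) and (N), the sum

$$
\sum_{i,j}\big[(H_2+E_\Phi-E)\psi_\chi\big](i,j)\,\langle\Phi,F(i,j)\rangle
$$

is negligible. Insert (S2) and (S23), divide by $\varepsilon^{3/2}$, and pass to a further subsequence. This gives

$$
\int f_\Phi\,(\mathcal L-\tau_\Phi)\chi\,dx=0,\qquad\tau_\Phi=\lim\frac{E+4z-E_\Phi}{\varepsilon^2}\le\frac{2\lambda}\kappa,
$$

where the inequality follows from (S3). The lowest Dirichlet eigenvalue of $\mathcal L$ is $2\lambda/\kappa$. So each nonzero $f_\Phi$ is a multiple of $\varphi$ and has $\tau_\Phi=2\lambda/\kappa$.

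The component along the odd low state is an odd function, and therefore vanishes. The component along $\Phi_{N+1}$ is nonnegative, and therefore equals $\sqrt{U/\kappa}\,\varphi$. The limit does not depend on the subsequence. This proves Eq. (7) and, through (S24), the first relation in Eq. (5). Equation (6) follows from $\mathcal C_{\rm AP}(i,j)=\langle F(i,i),F(j,j)\rangle$.

*Bath profile.* For $j$ in an interior interval, $1-n_b(j)=\sum_i\|(1-n_j)\Psi(i)\|^2$. In $\Psi(i)=\sum_{j'}b_{j'}F(i,j')$, the terms with $j'\ne j$ contribute a total squared norm of at most $2\langle F,(1-n_j)F\rangle$. This is $O(\varepsilon^2)$ by (B2), (S8) and (S22). The term $j'=j$ contributes $\sum_i\|F(i,j)\|^2=\varepsilon\varphi(x_j)^2+o(\varepsilon)$, by (S23) and the symmetry of $G$. This proves the second relation in Eq. (5).

*Residue.* Let $\Psi_0$ be the ground state at $U=0$, and let $\mathsf P$ project onto configurations with the impurity on a hole. Then

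$$
(H-E(0)-U)\Psi_0=-U\mathsf P\Psi_0 .
$$

The right side is negligible, because the free impurity is exponentially confined to the center, where the bath is filled. Pairing with $\Psi$ and using $E(0)+U-E\to\kappa-\mu-2>0$ shows that $Z$ is negligible.

## Miscible phase

Finally, let $U<U_c$. The function $E(U)$ is Lipschitz with constant one. Applying Eq. (7) at couplings just above $U_c$ therefore gives $E(U_c)=E(0)+U_c+o(1)$. Since $H$ is affine in $U$ and $E(U)\le E(0)+U$,

$$
H(U)-E(U)\ge(1-U/U_c)\,\big[H(0)-E(0)\big]-o(1).
$$

By (B2), $H(0)-E(0)\ge x_i^2+c\,\mathcal N-o(1)$, where $i$ is the impurity's position and $\mathcal N$ counts the holes in $|x|\le2a/3$.

Apply (A), with $\varrho$ the maximum of $0$, $|i|-a/(3\varepsilon)$, and the largest depth of a hole in that interval. Whenever the impurity sits on a hole, $\varrho\ge a/(6\varepsilon)-1$. Hence $\mathsf P\Psi$ is negligible, and so is $\mathcal C_{\rm AP}$. Furthermore,

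$$
0\le\big\langle\Psi,[H(0)-E(0)]\Psi\big\rangle=E_p-U+U\|\mathsf P\Psi\|^2 ,
$$

with $E_p\le U$. Both $U-E_p$ and this expectation value are therefore negligible.

By (B1) and $\nu_2-\nu_1\ge c\varepsilon$, the gap of $H(0)$ among reflection-symmetric states is at least $c\varepsilon$. It follows that $1-Z$ is negligible. Since $\Psi$ and $\Psi_0$ are both positive, so is $\|\Psi-\Psi_0\|$. This completes the proofs of Theorems 1–3. ∎
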